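\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{pr}[defn]{Proposition}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cco}{\overline{\operatorname{co}}\,}

\begin{document}
\title{Particle Systems for Mean Reflected BSDEs:\\ General Drivers and the Optimal Rate}
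\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the particle system proposed by Briand and Hibon to approximate a BSDE with mean reflection. We assume only that the data are square integrable, that the driver is Lipschitz in $(y,z)$ and that the loss function is increasing and bi-Lipschitz. We prove that the system always has a flat solution, and that every flat solution approximates the mean reflected BSDE with a mean square error at most $C/N$, for each of the components $Y$, $Z$ and $K$. This rate is optimal for all three. We also show that uniqueness for the particle system can fail when the reflection is nonlinear and the driver depends on $z$.
\end{abstract}

\section{Introduction}

In a reflected BSDE, as defined by El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{EKPPQ}, a nondecreasing process keeps each path of the solution above an obstacle. Motivated by hedging under risk constraints, Briand, Elie and Hu \cite{BEH} imposed a condition on the law instead. Their mean reflected BSDE (MRBSDE) is
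\begin{equation}\label{MR}
\begin{dcases}
Y_t=\xi+\int_t^T f(u,Y_u,Z_u)\,du-\int_t^T Z_u\,dB_u+K_T-K_t,\\
\e[h(Y_t)]\geq 0,\qquad \int_0^T\e[h(Y_u)]\,dK_u=0,
\end{dcases}\qquad 0\le t\le T,
\end{equation}
where $K$ is deterministic.

Following the work \cite{BCGL} on forward equations, Briand and Hibon \cite{BH} approximated \eqref{MR} by $N$ particles whose empirical measure satisfies the constraint. The table gives the orders they obtained for the squared errors, together with ours.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllcc}
 & driver & additional assumptions & $Y$ & $Z$ and $K$\\ \hline
\cite{BH} & $f(t,y)$ & $h\in\mathscr C^2$, $h''$ bounded, $\sup_t\e|Z_t|^4<\infty$ & $N^{-1}$ & $N^{-1/2}$\\
\cite{BH} & $f(t,y)$ & data in $L^p$, $\sup_t\e|Z_t|^p<\infty$, $p>4$ & $N^{-1/2}$ & $N^{-1/4}$\\
\cite{BH} & $f(t,y,z)$ & $h$ affine & $N^{-1/2}$ & $N^{-1/2}$\\
Theorem \ref{main} & $f(t,y,z)$ & none & $N^{-1}$ & $N^{-1}$
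\end{tabular}
\end{center}
Their approach has been extended to two constraints by Li and Ning \cite{LN}, to jumps by Lin and Xu \cite{LX}, and to mean-field drivers by Li \cite{Li}. The most recent of these papers, \cite{Li}, still requires either a linear reflection or a driver that does not depend on $z$. To our knowledge, the rates of \cite{BH} have not been improved, and the particle system was not known to be solvable outside these two cases. The papers \cite{BCCH,Qian} treat smooth concave constraints with reflection along the normal, which is a different equation when $h$ is nonlinear. Sharp rates for mean-field BSDEs without reflection are given in \cite{GHW}.

We keep the particle system of \cite{BH}, as well as the representation found there of its solution by means of a Snell envelope. Three further ingredients are used.

The first one concerns $Z$ and $K$. It\^o's formula controls the martingale part of a Snell envelope only by the square root of the perturbation of the obstacle, which explains the last column of the first two rows. We bound its component along each Brownian motion \emph{linearly}, by freezing a part of the obstacle at suitable stopping times. The particles are then removed one at a time, in the spirit of the Efron--Stein inequality \cite{ES}. For related Lipschitz estimates, see \cite{FS} for the deterministic Skorokhod map in $p$-variation and \cite{Lio} for reflected BSDEs in BMO.

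The second one concerns $Y$. In place of Wasserstein estimates we use two classical tools for empirical processes, symmetrization and the contraction principle \cite{LT}.

The third one concerns existence. The natural fixed point map is continuous, but it cannot be a contraction in general, since uniqueness fails. For systems with merely continuous coefficients, one usually obtains compactness from a Markovian structure \cite{HLP,CR} or passes to weak solutions \cite{BR}. We obtain a strong solution through a selection principle for approximate solutions. It combines measurable subsequences, as in \cite{KS}, with a theorem of Lindenstrauss \cite{Lin}. Compactness arguments of a similar flavour appear in the theory of dynamic games \cite{MP,HS}.

\smallskip

Section 2 sets out the assumptions and the particle system. Section 3 deals with constant drivers and contains the estimate on the Snell envelope. Existence for general drivers is proved in Section 4, and the rate of convergence in Section 5. Section 6 shows that the rate is optimal and that uniqueness may fail.

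\paragraph*{Notations.}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the norm of $L^p(\p)$. The spaces $\sS^p$ and $\sM^p$ consist respectively of the continuous adapted processes and of the progressively measurable processes for which
\[
\|Y\|_{\sS^p}=\Big\|\sup_{t\le T}|Y_t|\Big\|_p,\qquad
\|Z\|_{\sM^p}=\Big\|\Big(\int_0^T|Z_u|^2du\Big)^{1/2}\Big\|_p
\]
are finite. The nondecreasing elements of $\sS^2$ that vanish at $0$ form $\sA^2$. The closed convex hull is denoted by $\cco$.

\section{Framework}

\subsection{MRBSDE}

Let $B$ be a real Brownian motion, with its augmented filtration. The following assumptions are in force throughout.
\begin{itemize}[leftmargin=1.2cm]
\item[$(H_\xi)$] $\xi$ is a square integrable functional of $(B_t)_{t\le T}$, and $\e[h(\xi)]\ge0$.
\item[$(H_f)$] $f$ is progressively measurable, $f(\cdot,0,0)\in\sM^2$, and
$|f(t,y,z)-f(t,y',z')|\le\lambda(|y-y'|+|z-z'|)$.
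\item[$(H_h)$] There are $0<m\le M$ such that $m(y-x)\le h(y)-h(x)\le M(y-x)$ whenever $x\le y$.
\end{itemize}
We set $\rho=M/m\ge1$. Under these assumptions, \eqref{MR} has exactly one solution $(Y,Z,K)\in\sS^2\times\sM^2\times\sA^2$ with $K$ deterministic; see \cite{BEH} or \cite[Theorem 2.2]{BH}.

\subsection{Interacting particle system}

Let $\bB=(B^1,\dots,B^N)$ be an $N$-dimensional Brownian motion. From now on $(\sF_t)$ is its augmented filtration and $\e_t=\e[\,\cdot\,|\sF_t]$. We write $(\sF^{-j}_t)$ for the augmented filtration of $(B^i)_{i\ne j}$. Let $\xi^i,f^i,\overline Y{}^i,\overline Z{}^i$ be the functionals $\xi,f,Y,Z$ evaluated at $B^i$, and let $\boldsymbol\xi=(\xi^1,\dots,\xi^N)$.

For $x\in\rset^N$, let $\Lambda(x)$ be the unique zero of $a\mapsto\frac1N\sum_i h(x^i+a)$. This function has slope at least $m$, and it changes by at most $\frac MN\sum_i|x^i-y^i|$ when $x$ is replaced by $y$. Hence, as in \cite{BH},
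\begin{equation}\label{Lip}
|\Lambda(x)-\Lambda(y)|\le\frac\rho N\sum_{i=1}^N|x^i-y^i|.
\end{equation}
The particle system of \cite{BH} is, for $1\le i\le N$ and $0\le t\le T$,
\begin{equation}\label{PS}
\begin{dcases}
Y^i_t=\xi^i+\Lambda(\boldsymbol\xi)^++\int_t^Tf^i(u,Y^i_u,Z^{i,i}_u)\,du-\int_t^TZ^i_u\cdot d\bB_u+K^{(N)}_T-K^{(N)}_t,\\
\frac1N\sum_{i=1}^Nh(Y^i_t)\ge0,\qquad\int_0^T\frac1N\sum_{i=1}^Nh(Y^i_u)\,dK^{(N)}_u=0.
\end{dcases}
\end{equation}

\begin{defn}
A \emph{flat solution} consists of processes $Y^i\in\sS^2$, $Z^i=(Z^{i,j})_{j\le N}\in\sM^2(\rset^N)$ and $K^{(N)}\in\sA^2$ that satisfy \eqref{PS}.
\end{defn}

\section{The particle system with constant driver}\label{S3}

We first recall some facts from \cite{EKPPQ}. For each $\psi\in\sS^2$ there is a unique $(S,\zeta,A)\in\sS^2\times\sM^2(\rset^N)\times\sA^2$ such that
\[
S_t=\psi_T^+-\int_t^T\zeta_u\cdot d\bB_u+A_T-A_t,\qquad S\ge\psi,\qquad\int_0^T(S_u-\psi_u)\,dA_u=0.
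\]
We call this triple the \emph{envelope} of $\psi$. It satisfies $\|S\|_{\sS^2}+\|\zeta\|_{\sM^2}+\|A_T\|_2\le C\|\psi\|_{\sS^2}$, and $S$ is the Snell envelope of $\psi^+$. For two obstacles we therefore have
\begin{equation}\label{Snell}
|S_t-S'_t|\le\e_t\Big[\sup_{s\ge t}|\psi_s-\psi'_s|\Big].
\end{equation}
In particular the envelope is \emph{local}: if $\sigma$ is a stopping time, $E\in\sF_\sigma$, and $\psi=\psi'$ on $E$ from time $\sigma$ on, then $S=S'$ there, and hence $\zeta=\zeta'$ there.

Let $D=D_0+\int_0^\cdot Q\cdot d\bB+J$, where $J$ is continuous with total variation $|J|_T$. For $1<p\le2$,
\begin{equation}\label{half}
\|Q\|_{\sM^p}^2\le C_p\|D\|_{\sS^p}\big(\|D\|_{\sS^p}+\||J|_T\|_p+\|Q\|_{\sM^p}\big).
\end{equation}
Indeed, It\^o's formula gives $\int_0^T|Q|^2du\le\sup|D|^2+2|J|_T\sup|D|+2|\int_0^TDQ\cdot d\bB|$. One raises this to the power $p/2$ and applies the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities. By \eqref{Snell} and \eqref{half}, the map $\psi\mapsto\zeta$ is continuous from $\sS^2$ to $\sM^2$.

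The next result is the key to the optimal rate. For $W\in\sS^2$ and $r\in[0,T]$, set
\[
\mathcal V_r(W)=\sup\Big(\sum_n\e|W_{\sigma_{n+1}}-W_{\sigma_n}|^2\Big)^{1/2},
\]
where the supremum is over finite nondecreasing sequences of stopping times with values in $[r,T]$.

\begin{thm}\label{freeze}
Let $U,\widehat U\in\sS^2(\rset^N)$, with $\widehat U$ adapted to $(\sF^{-j}_t)$. Let $(S,\zeta,A)$ be the envelope of $\Lambda(U)$. Then, for all $r\in[0,T]$,
\[
\Big(\e\int_r^T|\zeta^j_u|^2du\Big)^{1/2}\le\frac{2\rho}N\sum_{i=1}^N\mathcal V_r(U^i-\widehat U^i).
\]
\end{thm}

\begin{proof}
Put $W=U-\widehat U$ and $\mathsf n(x)=\frac\rho N\sum_i|x^i|$. We may assume that $v=\frac\rho N\sum_i\mathcal V_r(W^i)$ is finite.

\smallskip
$\bullet$ \textbf{Step 1.} Let $\sigma\le T$ be a stopping time and $w\in L^2(\sF_\sigma;\rset^N)$. We claim that the envelope $(S',\zeta',A')$ of $\psi'_t=\Lambda(\widehat U_t+\e_t[w])$ satisfies $\zeta'^{\,j}=0$ on $[\sigma,T]$. If $w$ is constant, the envelope can be built in the filtration $(\sF^{-j}_t)$, and the claim follows from uniqueness. Since $\e_t[w]=w$ for $t\ge\sigma$, locality extends the claim to variables $w$ with finitely many values. The general case follows from Doob's inequality, \eqref{Lip} and the continuity of $\psi'\mapsto\zeta'$.

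\smallskip
$\bullet$ \textbf{Step 2.} Take $w=W_\sigma$, and for $t\ge\sigma$ put $D_t=S_t-S'_t$ and $a_t=\mathsf n(W_t-W_\sigma)$. By \eqref{Lip}, $|\Lambda(U_t)-\psi'_t|\le a_t$. Thus $|D_T|\le a_T$, and the two Skorokhod conditions give
\begin{equation}\label{contact}
D\le a\quad dA\text{-a.e.},\qquad D\ge-a\quad dA'\text{-a.e.}\qquad\text{on }[\sigma,T].
\end{equation}
Fix $\varepsilon>0$ and define
\[
\tau=\inf\{t\ge\sigma:a_t\ge\varepsilon\}\wedge T,\qquad\sigma'=\inf\{t\ge\tau:|D_t|\le a_t\}.
\]
Then $\sigma'\le T$ and $|D_{\sigma'}|\le a_{\sigma'}$. On $(\tau,\sigma')$ we have $|D|>a$, so \eqref{contact} forces $D<0$ $dA$-a.e.\ and $D>0$ $dA'$-a.e. On $[\sigma,\tau]$ we have $a\le\varepsilon$. Therefore
\[
\e\int_\sigma^{\sigma'}D\,(dA-dA')\le\varepsilon\,\e[A_{\sigma'}-A_\sigma+A'_{\sigma'}-A'_\sigma]
=2\varepsilon\,\e[A_{\sigma'}-A_\sigma]+\varepsilon\,\e[D_{\sigma'}-D_\sigma],
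\]
where the equality comes from $dD=(\zeta-\zeta')\cdot d\bB-dA+dA'$. It\^o's formula now yields
\[
\e[D_\sigma^2]+\e\int_\sigma^{\sigma'}|\zeta-\zeta'|^2du\le\e[D_{\sigma'}^2]+4\varepsilon\,\e[A_{\sigma'}-A_\sigma]+2\varepsilon\,\e[D_{\sigma'}-D_\sigma].
\]
We have $2\varepsilon(D_{\sigma'}-D_\sigma)\le D_{\sigma'}^2+D_\sigma^2+2\varepsilon^2\ind_{\sigma<T}$. Together with Step 1, this gives
\begin{equation}\label{block}
\e\int_\sigma^{\sigma'}|\zeta^j|^2du\le2\,\e\big[\mathsf n(W_{\sigma'}-W_\sigma)^2\big]+2\varepsilon^2\,\p(\sigma<T)+4\varepsilon\,\e[A_{\sigma'}-A_\sigma].
\end{equation}

\smallskip
$\bullet$ \textbf{Step 3.} Start from $\sigma_0=r$, and let $\tau_n$ and $\sigma_{n+1}$ be the times $\tau$ and $\sigma'$ built from $\sigma=\sigma_n$. By Minkowski's inequality, both $\sum_n\e[\mathsf n(W_{\sigma_{n+1}}-W_{\sigma_n})^2]$ and $\sum_n\e[\mathsf n(W_{\tau_n}-W_{\sigma_n})^2]$ are at most $v^2$. On $\{\sigma_{n+1}<T\}$ we have $\mathsf n(W_{\tau_n}-W_{\sigma_n})=\varepsilon$, so that
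\[
\varepsilon^2\sum_{n\ge0}\p(\sigma_n<T)\le\varepsilon^2+v^2.
\]
In particular, almost surely $\sigma_n=T$ for large $n$. Summing \eqref{block} gives $\e\int_r^T|\zeta^j|^2du\le4v^2+2\varepsilon^2+4\varepsilon\,\e[A_T]$, and we let $\varepsilon\to0$.
\end{proof}

We now turn to the particles. Given \emph{data} $(\chi,F)\in L^2(\sF_T;\rset^N)\times\sM^2(\rset^N)$, define $(U,V)$ by
\[
U^i_t=\chi^i+\int_t^TF^i_u\,du-\int_t^TV^i_u\cdot d\bB_u=\e_t\Big[\chi^i+\int_t^TF^i_u\,du\Big],
\]
and let $(S,\zeta,A)$ be the envelope of $\Lambda(U)$. By \cite[Theorem 3.1]{BH}, the system \eqref{PS} with $(\chi^i,F^i)$ in place of $(\xi^i,f^i)$ has the unique flat solution
\begin{equation}\label{rep}
Y^i=U^i+S,\qquad Z^i=V^i+\zeta,\qquad K^{(N)}=A.
\end{equation}
No independence is needed for this. Indeed, for any solution, $Y^i_t-U^i_t=\e_t[\Lambda(\chi)^++K^{(N)}_T-K^{(N)}_t]$ does not depend on $i$, and $\sum_ih(U^i_t+s)$ has the sign of $s-\Lambda(U_t)$.

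We fix $\gamma=\big(16\rho(1+\lambda)\sqrt{1+T}\big)^{-1}$ and $\beta=16/\gamma^2$, and we use the norms
\[
[X]_\beta=\sup_{r\le T}e^{-\beta(T-r)}\Big\|\sup_{t\ge r}|X_t|\Big\|_2,\qquad
\|Q\|_\beta=\sup_{r\le T}e^{-\beta(T-r)}\Big(\e\int_r^T|Q_u|^2du\Big)^{1/2}.
\]
They are equivalent to those of $\sS^2$ and $\sM^2$, within a factor $e^{\beta T}$. By $(H_f)$ and the choice of $\gamma$,
\begin{equation}\label{fLip}
\gamma\,\|f^i(\cdot,X,Q)-f^i(\cdot,X',Q')\|_\beta\le\frac1{16\rho}\big([X-X']_\beta+\|Q-Q'\|_\beta\big).
\end{equation}

\begin{pr}\label{stab}
Let $(\chi,F)$ and $(\widehat\chi,\widehat F)$ be two sets of data. Put
\[
d_i=2\|\chi^i-\widehat\chi^i\|_2+\gamma\|F^i-\widehat F^i\|_\beta,\qquad\overline d=\frac1N\sum_{i=1}^Nd_i.
\]
Then $[U^i-\widehat U^i]_\beta\le d_i$, $\|V^i-\widehat V^i\|_\beta\le d_i$ and $[S-\widehat S]_\beta\le2\rho\overline d$. If moreover $\widehat\chi$ is $\sF^{-j}_T$-measurable and $\widehat F$ is $(\sF^{-j}_t)$-progressive, then $\|\zeta^j\|_\beta\le2\rho\overline d$.
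\end{pr}

\begin{proof}
Put $G=F^i-\widehat F^i$, $c=\|\chi^i-\widehat\chi^i\|_2$ and $I_r=\|\int_r^T|G_u|\,du\|_2$. Cutting $[r,T]$ into intervals of length $1/\beta$, we get
\[
I_r\le\beta^{-1/2}\sum_{k\ge0}e^{\beta(T-r)-k}\|G\|_\beta\le\frac\gamma2\,e^{\beta(T-r)}\|G\|_\beta.
\]
Doob's inequality gives $\|\sup_{t\ge r}|U^i_t-\widehat U^i_t|\|_2\le2(c+I_r)$, and the It\^o isometry gives $\e\int_r^T|V^i-\widehat V^i|^2du\le(c+I_r)^2$. Treating the drift and the martingale part separately, we also obtain $\mathcal V_r(U^i-\widehat U^i)\le c+2I_r$. Since $2(c+I_r)\le e^{\beta(T-r)}d_i$, the first two claims follow. The third is a consequence of \eqref{Lip}, \eqref{Snell} and Doob's inequality. The last one follows from Theorem \ref{freeze}, as $\widehat U$ is then adapted to $(\sF^{-j}_t)$.
\end{proof}

\section{The particle system with general driver}

\begin{thm}\label{exist}
Under $(H_\xi)$, $(H_f)$ and $(H_h)$, the system \eqref{PS} has a flat solution for every $N\ge1$.
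\end{thm}

In this section $N$ is fixed, and constants may depend on $N$ and on $(\xi,f,h)$. For $F\in\sM^2(\rset^N)$, let $U=U^F$, $V$, $S$, $\zeta$ be associated with the data $(\boldsymbol\xi,F)$, and set
\[
(\Gamma F)^i=f^i(\cdot,U^i+S,V^{i,i}+\zeta^i),\qquad\|F\|_*=\max_i\|F^i\|_\beta.
\]
By \eqref{rep}, flat solutions correspond to fixed points of $\Gamma$. We shall construct approximate fixed points by Tonelli's delay method, and then select a convergent sequence among them.

\begin{lem}\label{Gamma}
The map $\Gamma$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\|\Gamma F\|_*\le C+\frac12\|F\|_*$.
\item For $1<p\le2$ and $F,F'$ in a bounded subset of $\sM^2$, $\|\Gamma F-\Gamma F'\|^2_{\sM^p}\le C\|U^F-U^{F'}\|_{\sS^p}$.
\item If $E\in\sF_t$ and $F=F'$ on $E\times[t,T]$, then $U^F=U^{F'}$ and $\Gamma F=\Gamma F'$ on $E\times[t,T]$.
\item For $G\in\sM^2(\rset^N)$, $t\in(0,T]$ and $\varepsilon>0$, there is $F'\in\sM^2(\rset^N)$ such that $F'=G$ on $[t,T]$ and $\e\int_0^t|F'-\Gamma F'|^2du\le\varepsilon$.
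\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply Proposition \ref{stab} with $(\widehat\chi,\widehat F)=(0,0)$, for which $\widehat S=\Lambda(0)^+$. With $d=2\|\xi\|_2+\gamma\|F\|_*$, \eqref{fLip} gives $\gamma\|\Gamma F\|_*\le C+(2d+4\rho d)/(16\rho)\le C+3d/8$.

(ii) By \eqref{Lip}, \eqref{Snell} and Doob's inequality, $\|S-S'\|_{\sS^p}\le C\|U-U'\|_{\sS^p}$. It remains to apply \eqref{half} to $U^i-U'^{\,i}$ and to $S-S'$. In both cases the last factor of \eqref{half} is bounded.

(iii) This is clear for $U$ and $V$, and it holds for $S$ and $\zeta$ by locality.

(iv) Let $0<\delta<t$. By (iii), backward induction over intervals of length $\delta$ defines $F\in\sM^2(\rset^N)$ such that
\[
F=G\ \text{ on }[t,T],\qquad F=0\ \text{ on }[t-\delta,t),\qquad F_u=\e_u[(\Gamma F)_{u+\delta}]\ \text{ for }u<t-\delta.
\]
By Jensen's inequality, $\|F\|_*\le\|G\|_*+\|\Gamma F\|_*$. Hence, by (i), $F$ and $\Gamma F$ are bounded in $\sM^2$ uniformly in $\delta$. Let $F'=\Gamma F$ on $[0,t)$ and $F'=G$ on $[t,T]$. Then $U^{F'}=U^F$ on $[t,T]$, and
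\[
U^{F'}_r-U^F_r=\e_r\int_r^{(r+\delta)\wedge t}(\Gamma F)_u\,du,\qquad r\le t.
\]
Thus $\|U^{F'}-U^F\|_{\sS^2}\le C\sqrt\delta$. On $[0,t)$ we have $F'-\Gamma F'=\Gamma F-\Gamma F'$, so (ii) gives the result for small $\delta$.
\end{proof}

To state the selection principle, let $\mathbb T$ be a countable dense subset of $(0,T]$ containing $T$, and let $(w_q)_{q\in\mathbb T}$ be positive weights with sum $1$. Let $\cH$ be the separable Hilbert space of families $x=(x_q)_{q\in\mathbb T}$ with $x_q\in L^2(\sF_q;\rset^{N+1})$ and $\|x\|^2=\sum_qw_q\e|x_q|^2<\infty$. For $t\in\mathbb T$ put
\[
\mathbb X=\{x\in\cH:|x_q|\le1\text{ a.s.\ for all }q\},\qquad\Sigma_t=\{x\in\mathbb X:|x_t|=1\text{ a.s.}\},
\]
and let $\pi_t$ be the projection that replaces the coordinates $q<t$ by $0$. The set $\mathbb X$ is convex and weakly compact. Hence, for subsets of $\mathbb X$, the map $\pi_t$ commutes with $\cco$ and with decreasing intersections of closed convex sets.

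A subset of $\pi_t\mathbb X$ is \emph{$t$-decomposable} if, together with $x$ and $y$, it contains $\ind_Ex+\ind_{E^c}y$ for all $E\in\sF_t$. A \emph{$t$-index} is an $\sF_t$-measurable random integer $\nu\ge0$ that takes finitely many values. For a sequence $(x^n)$ in $\pi_t\mathbb X$ we write $x^\nu=\sum_n\ind_{\nu=n}x^n$. Finally, we say that a nonincreasing sequence $(\cD_n)_{n\ge0}$ of nonempty subsets of $\pi_t\mathbb X\cap\Sigma_t$ has property $(P_t)$ if, for all $k\ge1$,
\[
x^\nu\in\cD_{k-1}\quad\text{whenever $x^n\in\cD_n$ for all $n$ and $\nu\ge k$ is a $t$-index.}
\]

\begin{pr}\label{select}
Let $(\cE_n)_{n\ge0}$ be a nonincreasing sequence of nonempty subsets of $\bigcap_t\Sigma_t$. Assume that $(\pi_t\cE_n)_n$ has property $(P_t)$ for every $t\in\mathbb T$. Then one can choose $a^n\in\cE_n$ so that $(a^n)$ converges in the norm of $\cH$.
\end{pr}

\begin{proof}
$\bullet$ \textbf{Step 1.} Let $x^n\in\pi_t\mathbb X\cap\Sigma_t$ and $g\in\cH$. We claim that there are $t$-indices $\nu_k\ge k$ and $x\in\Sigma_t$ such that
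\begin{equation}\label{random}
x^{\nu_k}\to x\ \text{ weakly},\qquad\langle g,x\rangle\ge\limsup_n\langle g,x^n\rangle.
\end{equation}
The variables $l_n=\e_t[\sum_qw_q\,g_q\cdot x^n_q]$ are dominated by an integrable variable, and $\langle g,x^\nu\rangle=\e[l_\nu]$ for every $t$-index $\nu$. For each $\omega$, let $(l,v)$ be the lexicographically largest cluster point of the bounded sequence $(l_n,x^n_t)$. It is $\sF_t$-measurable: we have $l=\limsup l_n$, the first coordinate of $v$ is $\lim_k\sup\{(x^n_t)^1:n\ge k,\ |l_n-l|\le1/k\}$, and so on. Moreover $|v|=1$.

Let $\nu_k$ be the first $n\ge k$ such that $|(l_n,x^n_t)-(l,v)|\le1/k$, truncated at a deterministic level, at least $k$, that it exceeds with probability at most $1/k$. Then $(l_{\nu_k},x^{\nu_k}_t)\to(l,v)$ in probability. Along a subsequence, $x^{\nu_k}$ has a weak limit $x$. By dominated convergence, $x_t=v$ and $\langle g,x\rangle=\e[l]$. Fatou's lemma gives $\e[l]\ge\limsup\e[l_n]$, which proves \eqref{random}.

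\smallskip
$\bullet$ \textbf{Step 2.} Call a nonempty closed convex set $\cW\subset\mathbb X$ \emph{admissible} if, for every $t\in\mathbb T$,
\[
\pi_t\cW\text{ is $t$-decomposable}\qquad\text{and}\qquad\pi_t\cW=\cco(\pi_t\cW\cap\Sigma_t).
\]
Let $(\cW_n)$ be a nonincreasing sequence of closed convex subsets of $\mathbb X$. Suppose that, for each $t$, we can write $\pi_t\cW_n=\cco\cD_n$ where $(\cD_n)$ has property $(P_t)$. We show that $\cW=\bigcap_n\cW_n$ is admissible.

By weak compactness, $\cW\ne\emptyset$ and $\pi_t\cW=\bigcap_n\cco\cD_n$. For $E\in\sF_t$ we have $\ind_E\cD_{k+1}+\ind_{E^c}\cD_k\subset\cD_{k-1}$. This inclusion passes to closed convex hulls, so $\pi_t\cW$ is $t$-decomposable. Next let $y\in\pi_t\cW$ and $g\in\cH$. Choose $x^n\in\cD_n$ with $\langle g,x^n\rangle\ge\langle g,y\rangle-2^{-n}$. By $(P_t)$, the point $x$ of Step 1 lies in $\pi_t\cW\cap\Sigma_t$, and $\langle g,x\rangle\ge\langle g,y\rangle$. As $g$ is arbitrary, the Hahn--Banach theorem gives $y\in\cco(\pi_t\cW\cap\Sigma_t)$.

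Taking $\cD_n=\pi_t\cE_n$, we see that $\bigcap_n\cco\cE_n$ is admissible. Taking $\cD_n=\pi_t\cW_n\cap\Sigma_t$, we see that a nonincreasing sequence of admissible sets has an admissible intersection. Since $\cH$ is separable, the intersection of a chain of closed sets is that of a countable subchain. Zorn's lemma thus provides a minimal admissible set $\cW\subset\bigcap_n\cco\cE_n$.

\smallskip
$\bullet$ \textbf{Step 3.} Fix $s\in\mathbb T$. We show that $\cW'=\cco(\cW\cap\Sigma_s)$ is admissible. First, $\pi_s\cW'=\cco(\pi_s\cW\cap\Sigma_s)=\pi_s\cW$. So $\cW'$ is nonempty, and $\pi_t\cW'=\pi_t\cW$ has the required properties for $t\ge s$.

Let $t<s$. The set $\pi_t\cW\cap\Sigma_s$ is $t$-decomposable, hence so is its closed convex hull $\pi_t\cW'$. Let $y\in\pi_t\cW\cap\Sigma_s$ and $g\in\cH$. Since $y\in\cco(\pi_t\cW\cap\Sigma_t)$ and $|y_s|=1$, there are $x^n\in\pi_t\cW\cap\Sigma_t$ with
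\[
\langle g,x^n\rangle+2^n\,\e[y_s\cdot x^n_s]\ge\langle g,y\rangle+2^n-2^{-n}.
\]
It follows that $\langle g,x^n\rangle\ge\langle g,y\rangle-2^{-n}$ and that
\[
\e|x^n_s-y_s|^2\le2\big(1-\e[y_s\cdot x^n_s]\big)\le2^{1-n}(2\|g\|+1).
\]
Apply Step 1. By decomposability $x^{\nu_k}\in\pi_t\cW$, and $\e|x^{\nu_k}_s-y_s|^2\le\sum_{n\ge k}\e|x^n_s-y_s|^2\to0$. The limit $x$ therefore belongs to $\pi_t\cW\cap\Sigma_s\cap\Sigma_t\subset\pi_t\cW'\cap\Sigma_t$, and $\langle g,x\rangle\ge\langle g,y\rangle$. Hence $y\in\cco(\pi_t\cW'\cap\Sigma_t)$, and $\cW'$ is admissible.

\smallskip
$\bullet$ \textbf{Step 4.} By minimality, $\cW=\cco(\cW\cap\Sigma_s)$ for every $s\in\mathbb T$. By \cite{Lin}, a nonempty bounded closed convex subset of a separable Hilbert space has a strongly exposed point. This means that there are $x\in\cW$ and $g\in\cH$ such that every maximizing sequence of $\langle g,\cdot\rangle$ on $\cW$ converges in norm to $x$. Such a sequence can be taken in $\cW\cap\Sigma_s$, which is norm closed. So $x\in\Sigma_s$ for all $s$, and $\|x\|=1$. As $x\in\cco\cE_n$, there is $a^n\in\cE_n$ with $\langle x,a^n\rangle\ge1-2^{-n}$. Then $\|a^n-x\|^2\le2^{1-n}$.
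\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
For $u\in\rset^N$ put $\Psi(u)=(u,1)/\sqrt{1+|u|^2}$, and let
\[
\cE_n=\big\{(\Psi(U^F_q))_{q\in\mathbb T}\ :\ \|F-\Gamma F\|^2_{\sM^2}\le4^{-n}\big\}.
\]
These sets are nonempty, by Lemma \ref{Gamma}(iv) with $t=T$. To check $(P_t)$, let $\|F_n-\Gamma F_n\|^2_{\sM^2}\le4^{-n}$, let $\nu\ge k$ be a $t$-index, and put $G=\ind_{[t,T]}\sum_n\ind_{\nu=n}F_n$. By Lemma \ref{Gamma}(iii), $U^G=U^{F_n}$ on $\{\nu=n\}\times[t,T]$, and
\[
\e\int_t^T|G-\Gamma G|^2du\le\sum_{n\ge k}4^{-n}\le2\cdot4^{-k}.
\]
By (iii) and (iv), we can modify $G$ on $[0,t)$ so that $\|G-\Gamma G\|^2_{\sM^2}\le4^{-(k-1)}$, without changing $U^G$ on $[t,T]$. This proves $(P_t)$.

Proposition \ref{select} now yields a sequence $(F_n)$ such that $F_n-\Gamma F_n\to0$ in $\sM^2$ and $\Psi(U^{F_n}_q)$ converges in $L^2$ for each $q\in\mathbb T$. By (i), $(F_n)$ is bounded in $\sM^2$, and we may assume that it converges weakly to some $F$. Then $U^{F_n}_q\to U^F_q$ weakly in $L^2$. Since $\Psi$ is bi-Lipschitz on each ball, $U^{F_n}_q$ is also Cauchy in probability. Hence $U^{F_n}_q\to U^F_q$ in $L^{3/2}$.

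Let $0=q_0<\dots<q_l=T$ be a subdivision of mesh $\delta$, with $q_k\in\mathbb T$ for $k\ge1$. For all $t$,
\[
|U^{F_n}_t-U^F_t|\le\e_t\Big[\sum_{k=1}^l|U^{F_n}_{q_k}-U^F_{q_k}|+\Big(\delta\int_0^T|F_n-F|^2du\Big)^{1/2}\Big].
\]
We apply Doob's inequality and let $n\to\infty$, then $\delta\to0$. This shows that $U^{F_n}\to U^F$ in $\sS^{3/2}$. By (ii), $\Gamma F_n\to\Gamma F$ in $\sM^{3/2}$. Thus $F_n\to\Gamma F$ in $\sM^{3/2}$, and $F=\Gamma F$.
\end{proof}

\section{Propagation of chaos: the optimal rate}

We first show that the influence of each Brownian motion on the common term $S$ is of order $1/N$. Solutions are not assumed to be exchangeable.

\begin{pr}\label{influence}
Let $F=\Gamma F$ and $b=2\|\xi\|_2+\gamma\|F\|_*$. Then $\|\zeta\|_*\le4\rho b/N$.
\end{pr}

\begin{proof}
Fix $j$ and put $\widehat\chi^i=\ind_{i\ne j}\,\xi^i$. Consider the map that sends $\widehat F$ to
\[
\big(\ind_{i\ne j}\,f^i(\cdot,\widehat U^i+\widehat S,\widehat V^{i,i})\big)_{1\le i\le N},
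\]
where $\widehat U,\widehat V,\widehat S$ are associated with $(\widehat\chi,\widehat F)$. The process $\widehat\zeta$ is deliberately left out of the driver. By Proposition \ref{stab} and \eqref{fLip}, this map is Lipschitz for $\|\cdot\|_*$ with constant $(2+2\rho)/(16\rho)\le1/4$. It preserves the closed subspace of $(\sF^{-j}_t)$-progressive processes, so it has a fixed point $\widehat F$ in that subspace.

Apply Proposition \ref{stab} to $(\boldsymbol\xi,F)$ and $(\widehat\chi,\widehat F)$. We have $d_j\le b$, while for $i\ne j$ \eqref{fLip} gives
\[
d_i=\gamma\|F^i-\widehat F^i\|_\beta\le\frac1{16\rho}\big(2d_i+2\rho\overline d+\|\zeta\|_*\big).
\]
Averaging over $i$, we get $\overline d\le b/N+\overline d/4+\|\zeta\|_*/(16\rho)$. Hence
\[
\|\zeta^j\|_\beta\le2\rho\overline d\le\frac{8\rho b}{3N}+\frac16\|\zeta\|_*.
\]
Taking the maximum over $j$ gives $\|\zeta\|_*\le16\rho b/(5N)$.
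\end{proof}

We can now state our main result. Let $(\mathbf e_i)$ be the canonical basis of $\rset^N$.

\begin{thm}\label{main}
Assume $(H_\xi)$, $(H_f)$ and $(H_h)$. There is a constant $C$, depending only on $\lambda$, $T$ and $M/m$, such that for every $N\ge1$, every flat solution of \eqref{PS} and every $1\le i\le N$,
\[
\|Y^i-\overline Y{}^i\|^2_{\sS^2}+\|Z^i-\overline Z{}^i\mathbf e_i\|^2_{\sM^2}+\|K^{(N)}-K\|^2_{\sS^2}
\le\frac CN\,\e\Big[|\xi|^2+\int_0^T|f(u,0,0)|^2du\Big].
\]
\end{thm}

\begin{proof}
Here $C$ depends only on $\lambda$, $T$ and $\rho$. Put $R_t=K_T-K_t$ and $\overline F{}^i=f^i(\cdot,\overline Y{}^i,\overline Z{}^i)$. The processes $U$ and $V$ associated with the data $(\boldsymbol\xi,\overline F)$ are $\overline U{}^i=\overline Y{}^i-R$ and $\overline Z{}^i\mathbf e_i$. Let $b_0=2\|\xi\|_2+\gamma\|\overline F\|_*$.

\smallskip
$\bullet$ \textbf{Step 1.} We estimate the limit equation. By Proposition \ref{stab}, $[\overline U{}^i]_\beta\le b_0$ and $\|\overline Z{}^i\|_\beta\le b_0$. If $R_t>0$, let $s$ be the first point of the support of $dK$ in $[t,T]$. Then $R_s=R_t$ and
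\[
0=\e[h(\overline U{}^1_s+R_s)]\ge mR_s+\e[h(\xi)]-M\,\e|\overline U{}^1_s-\overline U{}^1_T|.
\]
Since $\e[h(\xi)]\ge0$, we obtain $[R]_\beta\le2\rho b_0$. Now \eqref{fLip} gives $b_0\le2\|\xi\|_2+\gamma\|f(\cdot,0,0)\|_{\sM^2}+b_0/4$. It is therefore enough to bound the three squared errors by $Cb_0^2/N$.

\smallskip
$\bullet$ \textbf{Step 2.} Let $X_t=\frac1N\sum_ih(\overline Y{}^i_t)-\e[h(Y_t)]$ and $\kappa=\|X\|_{\sS^2}/m$. We show that $\kappa\le Cb_0/\sqrt N$.

Let $(\epsilon_i)$ be independent uniform signs, independent of $\bB$. The contraction principle \cite[Theorem 4.12]{LT} states that, if $\mathcal T\subset\rset^N$ is bounded and $\varphi$ is $1$-Lipschitz with $\varphi(0)=0$, then
\[
\Big\|\sup_{y\in\mathcal T}\Big|\sum_i\epsilon_i\varphi(y^i)\Big|\Big\|_2\le2\Big\|\sup_{y\in\mathcal T}\Big|\sum_i\epsilon_iy^i\Big|\Big\|_2.
\]
We apply the symmetrization inequality \cite[Lemma 6.3]{LT}, and then this principle conditionally on $\bB$, with $\varphi=(h-h(0))/M$:
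\[
N\|X\|_{\sS^2}\le2\Big\|\sup_t\Big|\sum_i\epsilon_i\big(h(\overline Y{}^i_t)-h(0)\big)\Big|\Big\|_2
\le4M\Big\|\sup_t\Big|\sum_i\epsilon_i\overline Y{}^i_t\Big|\Big\|_2.
\]
For fixed signs,
\[
\sum_i\epsilon_i\overline Y{}^i_t=R_t\sum_i\epsilon_i+\e_t\Big[\sum_i\epsilon_i\xi^i+\int_t^T\sum_i\epsilon_i\overline F{}^i_u\,du\Big].
\]
Doob's inequality and the orthogonality of the signs give
\[
\kappa\le\frac{4\rho}{\sqrt N}\big(R_0+2\|\xi\|_2+2\sqrt T\,\|\overline F{}^1\|_{\sM^2}\big)\le\frac{Cb_0}{\sqrt N}.
\]

\smallskip
$\bullet$ \textbf{Step 3.} Let $F=\Gamma F$ correspond to the given flat solution, and put $\eta=\gamma\|F-\overline F\|_*$. By Proposition \ref{stab},
\begin{equation}\label{UV}
[U^i-\overline U{}^i]_\beta\le\eta,\qquad\|V^i-\overline Z{}^i\mathbf e_i\|_\beta\le\eta.
\end{equation}
Define $\ell_t$ by $\frac1N\sum_ih(\overline Y{}^i_t+\ell_t)=X_t$. This process is continuous and adapted, and $-\e[h(Y_t)]/m\le\ell_t\le0$. In particular $\ell=0$ $dK$-a.e., so $(R,0,K)$ is the envelope of $R+\ell$. Moreover,
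\[
|\Lambda(\overline U_t)-R_t-\ell_t|=|\Lambda(\overline Y_t)-\ell_t|\le|X_t|/m.
\]
From \eqref{Lip}, \eqref{Snell} and Doob's inequality we deduce
\begin{equation}\label{SR}
[S-R]_\beta\le2[\Lambda(U)-R-\ell]_\beta\le2\rho\eta+2\kappa.
\end{equation}
Proposition \ref{influence} gives $\|\zeta\|_*\le4\rho(b_0+\eta)/N$. Inserting these bounds in \eqref{fLip}, we find
\[
\eta\le\frac1{16\rho}\Big(2\eta+2\rho\eta+2\kappa+\frac{4\rho(b_0+\eta)}N\Big)\le\frac\eta2+\frac\kappa8+\frac{b_0}{4N}.
\]
By Step 2, $\eta\le Cb_0/\sqrt N$.

\smallskip
$\bullet$ \textbf{Step 4.} It follows that $\|\zeta\|^2_{\sM^2}\le e^{2\beta T}N\|\zeta\|_*^2\le Cb_0^2/N$. Finally, by \eqref{rep},
\begin{gather*}
Y^i-\overline Y{}^i=(U^i-\overline U{}^i)+(S-R),\qquad Z^i-\overline Z{}^i\mathbf e_i=(V^i-\overline Z{}^i\mathbf e_i)+\zeta,\\
K^{(N)}_t-K_t=(S_0-R_0)-(S_t-R_t)+\int_0^t\zeta_u\cdot d\bB_u.
\end{gather*}
We conclude with \eqref{UV}, \eqref{SR} and Doob's inequality.
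\end{proof}

\begin{rem}
One may evaluate the drivers in \eqref{PS} at $V^{i,i}=Z^{i,i}-\zeta^i$ instead of $Z^{i,i}$. As in the proof of Proposition \ref{influence}, the fixed point map then becomes a contraction, so this variant has a unique flat solution, given by Picard iteration. Proposition \ref{influence} and Theorem \ref{main} hold for it with the same proofs. When $f$ does not depend on $z$, the two systems coincide.
\end{rem}

\section{Optimality of the rate and failure of uniqueness}

\begin{pr}
There are data satisfying $(H_\xi)$, $(H_f)$ and $(H_h)$ for which each of the three squared errors in Theorem \ref{main} is at least $c/N$ for all large $N$, with $c>0$.
\end{pr}

\begin{proof}
Take $T=2$, $h(y)=y$, $\xi=B_1$ and $f=-\ind_{t>1}$. Then $Y_t=B_{t\wedge1}$ and $K_t=(t-1)^+$. The variable $G=\frac1N\sum_iB^i_1$ is centred Gaussian with variance $1/N$, and $\Lambda(U_t)=\min(1,2-t)-\e_t[G]$. The envelope is
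\[
S_t=\e_t[(1-G)^+]\ \text{ for }t\le1,\qquad S_t=(2-t-G)^+\ \text{ for }t\ge1.
\]
Hence $Y^i_2-\overline Y{}^i_2=G^-$, $K^{(N)}_2-K_2=-\min(G^+,1)$, and $\|Z^i-\overline Z{}^i\mathbf e_i\|^2_{\sM^2}=\operatorname{Var}((1-G)^+)$. The first two variables have second moments equivalent to $1/(2N)$, and the variance is equivalent to $1/N$.
\end{proof}

The flat solution is unique when $f$ does not depend on $z$ and when $h$ is affine \cite{BH}. Uniqueness cannot be added to Theorem \ref{exist} in general.

\begin{pr}
For each $N\ge2$ there are data satisfying $(H_\xi)$, $(H_f)$ and $(H_h)$ for which \eqref{PS} has two distinct flat solutions. One can take $\xi$ bounded, $h$ piecewise affine, and $f$ affine in $z$ with bounded coefficients.
\end{pr}

\begin{proof}
Let $T=5/4$ and $\xi=\operatorname{sign}(B_1)$. Let $h$ be continuous, with $h(0)=0$ and with slopes $1/(N-1)$, $1$ and $3$ on $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. Then $\e[h(\xi)]\ge0$. For $1\le t<T$ write $s=T-t\le1/4$ and $\Theta_t=\int_1^t(T-u)^{-1}dB_u$. Define $P$ and $Q$ by
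\[
2P_t+Q_t=s^2+2s^3\cos^2\Theta_t,\qquad P_t+Q_t=\frac{s^2}8(7+\sin\Theta_t).
\]
The first quantity lies in $[s^2,\frac32s^2]$ and the second in $[\frac34s^2,s^2]$. So $0\le P,Q\le s^2$, and we set $P_T=Q_T=0$. By It\^o's formula, $dP=p\,dt+\sigma^PdB$ and $dQ=q\,dt+\sigma^QdB$, where the four coefficients are bounded and
\[
2p+q=-2s(2+3s)\cos^2\Theta,\qquad\sigma^P+\sigma^Q=\frac s8\cos\Theta.
\]
The bounded process $\alpha=32(2+3s)\cos\Theta$ thus satisfies $\alpha(\sigma^P+\sigma^Q)=-4p-2q$. Choose a constant $c\ge3|p|+|q|$ and put
\[
f(t,y,z)=\ind_{1<t<T}\Big(-c+\ind_{B_1>0}\big(2q_t+\alpha_t(z+\sigma^Q_t)\big)\Big).
\]
On $\{B_1>0\}$ and for $1<t<T$, this driver equals $-c-4p$ at $z=\sigma^P$ and $-c+2q$ at $z=-\sigma^Q$.

Let $E=\{B^1_1>0,\ B^i_1<0\text{ for all }i\ge2\}\in\sF_1$. On $E$ we have $\Lambda(\boldsymbol\xi)=0$. Build $P$ and $Q$ from $B^1$, and consider on $E\times[1,T]$ the two families
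\[
\begin{array}{lll}
Y^1=1+P,&\quad Y^i=-1-3P\quad(i\ge2),&\quad dK^{(N)}=(c+3p)\,dt;\\[2pt]
Y^1=1-Q,&\quad Y^i=-1+Q\quad(i\ge2),&\quad dK^{(N)}=(c-q)\,dt.
\end{array}
\]
In the first one $Z^{1,1}=\sigma^P$, and in the second one $Z^{1,1}=-\sigma^Q$. In both, $K^{(N)}$ is nondecreasing, $Y^i_T=\xi^i$, $\sum_ih(Y^i)=0$, and the drift of $Y^i$ is $-f^i(t,Y^i,Z^{i,i})\,dt-dK^{(N)}$. So both solve \eqref{PS} on $E\times[1,T]$.

On $E^c\times[1,T]$ we use any solution given by Theorem \ref{exist}. On $[0,1]$ the driver vanishes, and we extend each of the two solutions by \eqref{rep} with terminal value $(Y^i_1)_i$, which already satisfies the constraint. This gives two flat solutions. They differ on $E$, since $P_1+Q_1>0$.
\end{proof}

\end{document}
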